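\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Collapse of self-gravitating Enskog flows]{Finite time collapse of self-gravitating Boltzmann--Enskog flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an equation of mixed Boltzmann and McKean--Vlasov type. It describes a gas in a container, with Newtonian attraction and with elastic collisions that are delocalized in space by a positive kernel. Mass and energy are conserved and the $H$-theorem holds. We prove that, for every cutoff hard potential, hard spheres included, solutions break down in finite time, and that this is generic. Given a bounded state with decay in velocity, any perturbation which is small enough in $L^1$ and lowers the energy by a fixed amount admits no bounded weak solution of finite energy beyond an arbitrarily short time. In particular, for an open and dense set of smooth data in the energy distance, the density becomes unbounded. No symmetry is assumed. The range of exponents is sharp at its lower end: for Maxwell molecules, and for truncated collision rates, global weak solutions always exist. The proof establishes the gravothermal mechanism of Antonov, Lynden-Bell and Wood for this model. A core of small mass gives energy to the surrounding gas, contracts, and then gives energy faster.
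\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded container with specularly reflecting walls, and set $Z=\Omega\times\R^3$. We consider densities $f(t,x,v)\ge0$ on $Z$ which satisfy, for test functions $\varphi$ compatible with the reflection,
\begin{align}
\frac{d}{dt}\int_Z\varphi f={}&\int_Z\big(v\cdot\nabla_x\varphi+E[f]\cdot\nabla_v\varphi\big)f\label{eq}\\
&+\int_{Z\times Z}\beta(x,y)|v-w|^\gamma\int_{S^2}\big(\varphi(x,v')-\varphi(x,v)\big)b(\theta)\,d\sigma\,f(x,v)f(y,w).\notag
\end{align}
Here $v'=\frac{v+w}2+\frac{|v-w|}2\sigma$, and $\theta$ is the angle between $\sigma$ and $v-w$. The kernel $\beta$ weights the distance between colliding particles. The force is attractive:
\[
E[f]=\nabla U[f],\qquad U[f](x)=\int_\Omega\frac{\rho_f(y)}{|x-y|^\alpha}\,dy,\qquad\rho_f=\int_{\R^3}f\,dv,\qquad 0<\alpha\le1 .
\]
Newton's law is $\alpha=1$. The exponent $\gamma=0$ corresponds to Maxwell molecules, $\gamma\in(0,1)$ to hard potentials, and $\gamma=1$ to hard spheres. In probabilistic terms, $f(t)$ is the distribution of a particle whose drift and jump intensity both depend on $f(t)$. We write $\jp v=(1+|v|^2)^{1/2}$ and
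\[
M_j(f)=\int_Z|v|^jf,\qquad W(f)=\frac12\int_\Omega\rho_f\,U[f],\qquad\cE(f)=\frac12M_2(f)-W(f).
\]
Regular solutions conserve the mass $M_0$ and the energy $\cE$, and $\int f\log f$ does not increase.

Alfonsi and Bally \cite{AB} construct global flows for equations which combine Boltzmann and McKean--Vlasov interactions. They assume a Lipschitz drift, and they treat hard potentials after a truncation whose removal they leave open. It is natural to ask whether a global flow survives when the force and the collision rate both take their physical, unbounded form. Each of the two is harmless alone. The collisionless Vlasov--Poisson system in $\R^3$ has global classical solutions, by Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}, and so has its Fokker--Planck version, by Bouchut \cite{Bo}. Delocalized collisions were introduced by Morgenstern \cite{Mo} and Povzner \cite{Po} to obtain global solutions for large data. They have been studied since under the names of Enskog process \cite{ARS,FRS} and fuzzy Boltzmann equation \cite{EH,EH2}.

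We show that the combination has no global flow. Assumption $\mathbf{(A)}$ and the notion of solution are given in Section~\ref{frame}. The assumption says that $\Omega$ is star-shaped, that $\beta$ is positive, and that $b$ is bounded and supported in $[0,\pi/2]$. Solutions are bounded weak solutions with finite moments whose energy does not exceed its initial value.

\begin{theorem}\label{main}
Assume $\mathbf{(A)}$ and $\gamma\in(0,1]$. Let $h_*\ge0$ be a nonzero function on $Z$ such that $\jp v^6h_*$ is bounded. For all $\eta,\tau>0$ there exists $m_0>0$ with the following property. If $f_0\geq0$ satisfies
\begin{equation}\label{data}
\|f_0-h_*\|_{L^1(Z)}\le m_0,\qquad\cE(f_0)\le\cE(h_*)-\eta,
\end{equation}
then \eqref{eq} has no solution on $[0,\tau]$ with initial value $f_0$.
\end{theorem}

Condition \eqref{data} is met by adding to $h_*$ a smooth, tightly bound clump of small mass. We deduce that an open dense set of smooth data has lifespan at most $\tau$, with unbounded density at the final time (Corollary~\ref{generic}). One may also take for $h_*$ any isothermal equilibrium. On the other hand, global solutions exist when $\gamma=0$, when the rate is truncated, or when the potential is smooth (Proposition~\ref{exist}).

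The mechanism is the gravothermal catastrophe predicted by Antonov \cite{An} and by Lynden-Bell and Wood \cite{LW}. By the virial theorem, a bound core speeds up when it loses energy. If its particles have speed $P$, they collide with the surrounding gas at rate $P^\gamma$. One therefore expects $P'\approx P^{1+\gamma}$, which explodes exactly when $\gamma>0$. This phenomenon has mostly been analysed for parabolic models without inertia, see Chavanis, Rosier and Sire \cite{CRS} and Biler and Nadzieja \cite{BN}. For kinetic equations, virial arguments give blow-up for the relativistic Vlasov--Poisson system \cite{GS}. Jang and Kim \cite{JK} obtain singularities for gravity coupled to an isotropic variant of the Landau operator, which does not conserve kinetic energy. Without a force, implosions have recently been constructed for the Landau and Boltzmann equations with very hard potentials \cite{BCG,JSW}. We have not found in the literature a breakdown result for elastic delocalized collisions.

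The main difficulty is to show that the gas does not give the energy back. The field is singular and we have no control of the shape or position of the core. We split $f=h+g$ into a halo $h$ and a core $g$. The halo follows the collisions of $f$, and its particles are transferred to the core at a rate which depends on the local field. This yields a weighted $L^4$ bound on $h$ which does not involve the field. In return, that bound shows that little mass is transferred and that the field does little work on the halo. A moment of $h$ of order $p<2$ then grows at a rate given by a moment of $f$ of order $p+\gamma>2$. The virial identity forces the latter to be very large, because the core is light.

The hypotheses limit the result. The kernel $\beta$ may be a Gaussian of arbitrarily small width, but not compactly supported. The theorem says nothing about local collisions, and it does not decide the question of \cite{AB} for Lipschitz drifts and kernels without cutoff.

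Section~\ref{coll} contains two inequalities for the collision generator. Section~\ref{sg} sets the framework, constructs the halo and proves Theorem~\ref{main}. Section~\ref{smooth} applies the theorem to smooth data. The existence results, which are standard and are not used for Theorem~\ref{main}, are proved in Appendix~\ref{app}.

\section{Two lemmas on the collision generator}\label{coll}

In this section $\gamma\in(0,1]$, and $b\geq0$ is bounded, supported in $[0,\pi/2]$ and not almost everywhere zero. We write $z=v-w$, $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$, so that $|v'-w|=c_\theta|z|$ and $|v'-v|=s_\theta|z|$. The generator of the jumps against a partner of velocity $w$ is
\[
\cL_w\varphi(v)=|z|^\gamma\int_{S^2}\big(\varphi(v')-\varphi(v)\big)b(\theta)\,d\sigma .
\]
The vector $v'-w$ is obtained by rotating $z$ through the angle $\theta/2$ and multiplying it by $c_\theta$. As in the cancellation lemma \cite{ADVW}, it follows that the adjoint is $\cL^*_wh=\cG_wh-\bar b|z|^\gamma h$, where $\bar b=\int b\,d\sigma$ and
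\begin{equation}\label{gain}
\cG_wh(v)=|z|^\gamma\int_{S^2}c_\theta^{-3-\gamma}h(\tilde v)\,b(\theta)\,d\sigma,\qquad\tilde v=v+|z|\tan\tfrac\theta2\;e .
\end{equation}
Here $e$ is the unit vector along the projection of $\sigma$ on $z^\perp$, and $|\tilde v-w|=|z|/c_\theta$. Throughout the paper,
\[
p=2-\frac\gamma{10},\quad r=p+\gamma,\quad r_0=\frac95+\gamma,\quad\vartheta=1-\frac2r,\quad\vartheta_0=1-\frac{r_0}r .
\]
Thus $p<2<r$, and $\vartheta,\vartheta_0\in(0,1)$. For a velocity scale $V\ge1$ we define
\begin{equation}\label{weights}
\Psi(v)=\jp v^{-7/4}\jp{v/V}^{-41/20},\qquad\chi(v)=\jp{v/V}^{9/5},\qquad\omega_V=(\chi\Psi^{-3})^{1/4}.
\end{equation}
Then $\omega_V=\jp v^{21/16}\jp{v/V}^{159/80}$ is nonincreasing in $V$, and $|\nabla\omega_V|\le4\omega_V/\jp v$.

\begin{lemma}\label{L4}
There is a constant $C$ such that, for all $V\ge1$, $w\in\R^3$ and $h\ge0$ with $\int h^4\omega_V^4(1+|v-w|^\gamma)\,dv<\infty$,
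\[
\int_{\R^3}(\cL^*_wh)\,h^3\omega_V^4\,dv\le CV^\gamma\jp{w/V}^{r_0}\int_{\R^3}h^4\omega_V^4\,dv .
\]
\end{lemma}

\begin{proof}
We use the argument behind the general relative entropy inequality \cite{MMP}. With $u=h/\Psi$,
\[
4h(v)\,(h^3\omega_V^4)(v')=4\Psi(v)\chi(v')u(v)u(v')^3\le\Psi(v)\chi(v')\big(u(v)^4+3u(v')^4\big).
\]
We integrate against $|z|^\gamma b\,d\sigma dv$, use \eqref{gain} for the last term, and subtract the loss term. Since $u^4\Psi\chi=h^4\omega_V^4$, we get
\[
4\int(\cL^*_wh)h^3\omega_V^4\,dv\le\int h^4\omega_V^4\,S\,dv,\qquad S=\frac{\cL_w\chi}\chi+3\,\frac{\cL^*_w\Psi}\Psi .
\]
It remains to prove that $S(v)\le CV^\gamma\jp{w/V}^{r_0}$. Let $A$ be a large constant.

\textbf{Step 1: $|v|\ge A(V+|w|)$.} As $A\to\infty$, we have $|v'|/|v|\to c_\theta$ and $|\tilde v|/|v|\to1/c_\theta$, uniformly in this region and in $V$. Hence $S/|z|^\gamma$ converges uniformly to
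\[
\int_{S^2}\Big[c_\theta^{9/5}-1+3\big(c_\theta^{4/5-\gamma}-1\big)\Big]b\,d\sigma\le\int_{S^2}F(c_\theta)\,b\,d\sigma,\qquad F(c)=c^{9/5}+3c^{-1/5}-4 .
\]
The function $F$ is convex, with $F(1)=0$ and $F(2^{-1/2})<0$. So the last integral is negative. We fix $A$ such that $S\le0$ in this region.

\textbf{Step 2: $|v|\le A(V+|w|)$.} Here $|z|$ and $|v'|$ are at most $CV\jp{w/V}$. Since $\chi\ge1$, this gives the required bound for $\cL_w\chi/\chi$. The point $\tilde v$ ranges over the disc $D$ of centre $v$ and radius $|z|$ in the plane $v+z^\perp$, and $d\sigma\le4|z|^{-2}d\tilde v$. It is therefore enough to show that
\begin{equation}\label{disc}
|z|^{-2}\int_D\Psi\le C(1+|z|/V)^{9/5}\,\Psi(v).
\end{equation}
If $|z|\le\jp v/2$, then $\Psi\le C\Psi(v)$ on $D$, and \eqref{disc} follows. Suppose $|z|>\jp v/2$. As $\Psi$ is radial and decreasing, its integral over $D$ is at most its integral over a disc of the same radius centred at the origin. Thus $\int_D\Psi\le C\min(|z|,V)^{1/4}$. Moreover $\Psi(v)\ge c|z|^{-7/4}(1+|z|/V)^{-41/20}$. Since $\frac{41}{20}-\frac14=\frac95$, we obtain \eqref{disc}.
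\end{proof}

The second lemma is a Povzner inequality in the reverse direction, see \cite{MW} for inequalities of this kind.

\begin{lemma}\label{Pov}
Let $\phi(v)=|v|^p$. There are $c,C>0$ such that, for all $v,w\in\R^3$,
\begin{align}
\cL_w\phi(v)&\ge c|w|^r-C|v|^r,\label{pov1}\\
\cL_w\phi(v)+\cL_v\phi(w)&\ge c(|v|^r+|w|^r)-C(|v|^p|w|^\gamma+|w|^p|v|^\gamma).\label{pov2}
\end{align}
\end{lemma}

\begin{proof}
All terms are continuous and homogeneous of degree $r$, so we may assume $|v|^2+|w|^2=1$. At $v=0$, the left side of \eqref{pov1} equals $\int s_\theta^p\,b\,d\sigma>0$. At $v=0$ or $w=0$, the left side of \eqref{pov2} equals $\int(c_\theta^p+s_\theta^p-1)b\,d\sigma$, which is positive because $p<2$. For small $c$, the inequalities hold near these sets. Away from them, they hold for large $C$.
\end{proof}

\section{The self-gravitating Enskog equation}\label{sg}

\subsection{Framework and assumptions}\label{frame}

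Assumption $\mathbf{(A)}$ consists of the following three conditions.
\begin{itemize}
\item[$(\mathbf A_1)$] The domain $\Omega$ is bounded and smooth, and its outer normal satisfies $x\cdot n(x)\ge0$ on $\partial\Omega$.
\item[$(\mathbf A_2)$] The function $b\geq0$ is bounded, supported in $[0,\pi/2]$, and not almost everywhere zero.
\item[$(\mathbf A_3)$] The function $\beta$ is continuous, symmetric and strictly positive on $\overline\Omega\times\overline\Omega$.
\end{itemize}
For local collisions, the support condition on $b$ is the usual normalization. Here it is a hypothesis. We set $R_xv=v-2(v\cdot n(x))n(x)$ and
\[
Q(f,h)(x,v)=\int_Z\beta(x,y)f(y,w)\,\big(\cL^*_wh(x,\cdot)\big)(v)\,dydw=Q^+(f,h)-\nu_fh,
\]
where $Q^+$ is the part containing $\cG_w$.

\begin{definition}\label{sol}
A solution of \eqref{eq} on $[0,T]$ with initial value $f_0$ is a nonnegative $f\in L^\infty((0,T)\times Z)$ such that:
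\begin{enumerate}
\item $M_0(f)+M_2(f)\in L^\infty(0,T)$ and $M_{2+\gamma}(f)\in L^1(0,T)$;
\item the time-integrated form of \eqref{eq}, with initial value $f_0$, holds for all $\varphi\in C^1_c([0,T)\times\overline\Omega\times\R^3)$ such that $\varphi(t,x,v)=\varphi(t,x,R_xv)$ on $\partial\Omega$;
\item $\cE(f(t))\le\cE(f_0)$ for almost every $t$.
\end{enumerate}
\end{definition}

For a solution, $\rho_f\in L^\infty_tL^{5/3}_x$ and $E=E[f]\in L^\infty_tW^{1,5/3}_x$. Hence $|E|f$, $Q^+(f,f)$ and $\nu_ff$ are integrable, and the mass is constant.

Put $\Lambda=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. We use the following results of Mischler \cite{Mi} for force fields with Sobolev regularity; see also \cite{FR}. Let $u$ be bounded, with $\Lambda u$ locally integrable up to the boundary. Then $u$ is continuous in time with values in $L^1_{\rm loc}$, and has a trace on $\partial\Omega\times\R^3$. Green's formula holds, and so does the chain rule for $F(u)$, traces included. The specular condition means that the trace is invariant under $R_x$. Finally, the Cauchy problem for $\Lambda$ with the specular condition has a unique bounded solution for bounded integrable data.

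Consequently there is no boundary term when the test function depends on $v$ only through $|v|$. Taking $F(u)=u_+$ gives the comparison principle. By Duhamel's formula and a monotone limit, one can also solve $\Lambda u+au=S$ for nonnegative data and locally integrable $a\ge0$. Below, every equation carries the specular condition. Test functions which are unbounded in $v$ are justified by a radial cutoff.

\subsection{The halo and the core}

We fix $\gamma\in(0,1]$ and $h_*$ as in Theorem~\ref{main}. Let $f$ be a solution on $[0,T]$ whose initial value satisfies \eqref{data}, with $m_0\le M_0(h_*)/4$. From now on, $c$ and $C$ denote positive constants which depend only on $\Omega,\alpha,\beta,b,\gamma$ and $h_*$.

Since $|x|^{-2}\in L^{4/3}_{\rm loc}$, we have for every $u\geq0$
\begin{equation}\label{field}
\|E[u]\|_{L^{4/3}(\Omega)}\le CM_0(u),\qquad\|E[u]\|_\infty+\|U[u]\|_\infty\le C\|\rho_u\|_{L^4(\Omega)} .
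\end{equation}
For $j\in\{-1,0,p-1\}$, H\"older's inequality in $v$ gives
\begin{equation}\label{holder}
\Big\|\int\jp v^ju\,dv\Big\|_{L^4(\Omega)}\le CV^{(j+15/16)_+}\|u\,\omega_V\|_{L^4(Z)} .
\end{equation}
Indeed, $(\jp v^j/\omega_V)^{4/3}=\jp v^{4j/3-7/4}\jp{v/V}^{-53/20}$. Its integral is bounded if $j=-1$, and is at most $CV^{4j/3+5/4}$ if $0\le j\le1$.

Let $\cN_*=\|h_*\omega_1\|_{L^4}$. By \eqref{field} and \eqref{holder}, we can fix $\lambda>0$ such that
\begin{equation}\label{lambda}
\|u\,\omega_1\|_{L^4}\le2\cN_*\quad\Longrightarrow\quad\|E[u]\|_\infty\le\lambda .
\end{equation}
With $E=E[f]$, we define
\[
\kappa(t,x,v)=\frac{4(|E(t,x)|-\lambda)_+}{\jp v},\qquad N(t)=M_r(f(t)).
\]
Note that $N\in L^1(0,T)$, because $r<2+\gamma$.

\begin{lemma}\label{halo}
There is a function $h$, with $0\le h\le f$, which solves
\begin{equation}\label{eqh}
\Lambda h+\kappa h=Q(f,h),\qquad h(0)=\min(f_0,h_*).
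\end{equation}
For $V\ge1$, the quantity $\cN_V(t)=\|h(t)\omega_V\|_{L^4(Z)}$ satisfies $\cN_V(0)\le\cN_*$ and, for $s\le t$,
\begin{gather}
\cN_V(t)\le\cN_V(s)\,e^{\Theta_V(s,t)},\label{growth}\\
\Theta_V(s,t)=C_0\Big[(t-s)V^\gamma+\big((t-s)V^\gamma\big)^{\vartheta_0}\Big(V^{-p}\int_s^tN\Big)^{1-\vartheta_0}\Big].\notag
\end{gather}
The constant $C_0$ has the same dependence as $C$.
\end{lemma}

\begin{proof}
For $j\ge1$ we solve
\[
\Lambda h_j+(\kappa+\nu_f)h_j=1_{|v|\le j}\,Q^+(f,h_j),\qquad h_j(0)=\min(f_0,h_*),
\]
by monotone iteration on the right side, starting from $0$. Since $\Lambda f+(\kappa+\nu_f)f\ge Q^+(f,f)$, all iterates are below $f$. The solutions $h_j$ so obtained increase with $j$, and their limit $h$ solves \eqref{eqh} by dominated convergence.

Let $\omega=\min(\omega_V,n)$. Then $E\cdot\nabla\omega-\kappa\omega\le4\lambda\omega$, and the chain rule gives
\[
\frac{d}{dt}\int h_j^4\omega^4+4\int\nu_fh_j^4\omega^4\le16\lambda\int h_j^4\omega^4+4\int_{|v|\le j}Q^+(f,h_j)h_j^3\omega^4 .
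\]
The last term is bounded uniformly in $n$. We let $n\to\infty$ and find that the same inequality holds with $\omega_V$, all terms being integrable in time. We then drop the restriction $|v|\le j$ and apply Lemma~\ref{L4}:
\[
\frac{d}{dt}\int h_j^4\omega_V^4\le\Big(16\lambda+CV^\gamma\int_Z\jp{w/V}^{r_0}f\Big)\int h_j^4\omega_V^4 .
\]
By H\"older's inequality, the factor in parentheses is at most $CV^\gamma(1+(N/V^r)^{1-\vartheta_0})$. Gronwall's lemma and H\"older's inequality in time give \eqref{growth} for $h_j$. We conclude by monotone convergence.
\end{proof}

We call $h$ the halo and $g=f-h\ge0$ the core. The core satisfies
\begin{equation}\label{eqg}
\Lambda g=Q(f,g)+\kappa h .
\end{equation}
We shall follow the quantities
\[
Y(t)=M_p(h(t)),\qquad\mu(t)=M_0(g(t)),\qquad\varpi(t)=\big\|(|E(t)|-\lambda)_+\big\|_{L^{4/3}(\Omega)} .
\]
We have $\mu(0)\le m_0$ and, by \eqref{field}, $\varpi\le C$. If $\cN_1(t)\le2\cN_*$, then $(|E|-\lambda)_+\le|E[g]|$ by \eqref{lambda}. Therefore
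\begin{equation}\label{varpi}
\cN_1(t)\le2\cN_*\quad\Longrightarrow\quad\varpi(t)\le C\mu(t).
\end{equation}
By \eqref{field}, \eqref{holder} and \eqref{growth}, the function $|E|\jp v^{p-1}h$ is integrable on $(0,T)\times Z$. Since $N$ is integrable too, $|v|^p$ is an admissible test function in \eqref{eqh}. Thus $Y$ is absolutely continuous, and so is $\mu$.

\begin{lemma}\label{est}
There is $\mu_1\in(0,1]$, with the same dependence as $C$, for which the following holds. Let $V\ge1$, and let $J\subset[0,T]$ be an interval of length $\delta>0$ on which
\begin{equation}\label{HV}
\cN_V\le4\cN_*V^{\gamma/16},\qquad\mu\le\mu_1 .\tag{$\mathbf H_V$}
\end{equation}
Then, almost everywhere on $J$, we have $W(h)\le CV$ and
\begin{align}
\mu'&\le CV^{\gamma/16}\varpi,\label{mass}\\
Y'&\ge cN-C(Y^{r/p}+V^p),\label{heat}\\
W(g)&\ge\tfrac12M_2(h)-W(h)-\cE(h_*)+\eta-C\mu V.\label{energy}
\end{align}
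Moreover, let $\bar\mu$ and $\bar\varpi$ be the suprema of $\mu$ and $\varpi$ on $J$, and let $\bar N=\delta^{-1}\int_JN$. Then
\begin{equation}\label{virial}
\operatorname*{ess\,inf}_JW(g)\le C\bar\mu^{\vartheta}\Big(1+\bar N^{2/r}+\frac{\bar N^{1/r}}\delta\Big)+CV(\bar\mu+\bar\varpi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{HV}, \eqref{holder} and \eqref{field},
\begin{equation}\label{bounds}
\|\rho_h\|_{L^4}+\|E[h]\|_\infty+\|U[h]\|_\infty\le CV,\qquad\int_Z|E|\jp v^{p-1}h\le CV^p .
\end{equation}
In particular $W(h)\le CV$. Integrating \eqref{eqg} gives $\mu'=\int\kappa h$, and \eqref{mass} follows from \eqref{holder} with $j=-1$.

\textbf{Step 1: heating of the halo.} We test \eqref{eqh} with $\phi=|v|^p$. By \eqref{bounds}, the terms containing $E$ and $\kappa$ are at most $CV^p$ in absolute value. We write $Q(f,h)=Q(h,h)+Q(g,h)$. For the first part we use the symmetry of $\beta$ and \eqref{pov2}, and for the second part \eqref{pov1}. Since $\beta$ lies between two positive constants,
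\[
\int Q(f,h)\phi\ge cM_0(h)\big(M_r(h)+M_r(g)\big)-CM_p(h)M_\gamma(h)-C\mu M_r(h).
\]
For small $\mu_1$ we have $M_0(h)\ge M_0(h_*)/2$, and the last term is absorbed by the first. Also $M_p(h)M_\gamma(h)\le CY^{r/p}$. This proves \eqref{heat}.

\textbf{Step 2: energy.} We have $W(f)=W(g)+W(h)+\int\rho_gU[h]$, and the last term is at most $C\mu V$. On the other hand $W(f)\ge\frac12M_2(h)-\cE(f_0)$. With \eqref{data}, this gives \eqref{energy}.

\textbf{Step 3: virial identity for the core.} Let $I(t)=\int_Zx\cdot v\,g$. We apply Green's formula to \eqref{eqg}, with $x\cdot v$ multiplied by a radial cutoff in $v$. The trace of $g$ is invariant under $R_x$. So the tangential part of $x\cdot v$ does not contribute at the wall, and the boundary term is the integral of $-(x\cdot n)(v\cdot n)^2g$ times the cutoff. It is nonpositive by $(\mathbf A_1)$. We discard it and remove the cutoff. By symmetrization, $\int\rho_g\,x\cdot E[g]=-\alpha W(g)$. Hence, in the sense of distributions,
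\[
I'+\alpha W(g)\le M_2(g)+\int\rho_g\,x\cdot E[h]+\int x\cdot v\,\kappa h+\int x\cdot v\,Q(f,g).
\]
By \eqref{bounds}, the second and third terms on the right are at most $CV\mu$ and $CV\varpi$. Since $|v'-v|\le|v-w|$ and $1+\gamma\le2$, the last term is at most $C(\mu+M_2(g)+\mu M_2(f))$. H\"older's inequality gives
\[
M_2(g)\le\mu^\vartheta N^{2/r},\qquad M_2(f)\le CN^{2/r},\qquad|I|\le C\mu^\vartheta N^{1/r}.
\]
Thus $I'+\alpha W(g)\le C\mu^\vartheta(1+N^{2/r})+CV(\mu+\varpi)$. We test this with $\psi\in C^1_c(J)$ such that $0\le\psi\le C/\delta$, $|\psi'|\le C/\delta^2$ and $\int\psi=1$. Since $2/r<1$, Jensen's inequality gives \eqref{virial}.
\end{proof}

\subsection{The collapse}

The first proposition says that a hot halo doubles its speed in a time of order $V^{-\gamma}$.

\begin{proposition}\label{double}
There are $\varepsilon\in(0,1]$, $\mu_*\in(0,\mu_1]$ and $V_*,C_*\ge1$, with the same dependence as $C$, for which the following holds. Suppose that $V\ge V_*$, that $s+\varepsilon V^{-\gamma}\le T$, and that
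\[
Y(s)=V^p,\qquad\cN_V(s)\le2\cN_*V^{\gamma/16},\qquad\mu(s)+C_*V^{-\gamma/2}\le\mu_* .
\]
Then there is $t\in(s,s+\varepsilon V^{-\gamma}]$ such that
\[
Y(t)=(2V)^p,\qquad\cN_{2V}(t)\le2\cN_*(2V)^{\gamma/16},\qquad\mu(t)\le\mu(s)+C_*V^{-\gamma/2}.
\]
\end{proposition}

\begin{proof}
Put $\delta=\varepsilon V^{-\gamma}$. Let $t$ be the largest time in $[s,s+\delta]$ such that, on $[s,t]$,
\begin{equation}\label{stop}
Y\le(2V)^p,\qquad\mu\le\mu_*,\qquad\Theta_V(s,\cdot)\le\log2 .
\end{equation}
The three functions are continuous, so $t>s$. By \eqref{growth}, condition \eqref{HV} holds on $[s,t]$. Integrating \eqref{heat}, we obtain
\[
\int_s^tN\le CV^p,\qquad Y\ge(1-C\varepsilon)V^p\ \text{ on }[s,t].
\]
It follows that $\Theta_V(s,t)\le C\varepsilon^{\vartheta_0}$. These constants do not depend on $\varepsilon$ or $\mu_*$. We fix $\varepsilon$ so small that
\[
Y\ge V^p/2\ \text{ on }[s,t],\qquad\Theta_V(s,t)\le\tfrac\gamma{16}\log2 .
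\]
By \eqref{mass}, $\mu(t)-\mu(s)\le CV^{\gamma/16-\gamma}<C_*V^{-\gamma/2}$ for a suitable $C_*$. So the last two inequalities in \eqref{stop} are strict at time $t$. Since $\cN_{2V}\le\cN_V$, the announced bounds on $\cN_{2V}(t)$ and $\mu(t)$ hold. It remains to exclude the case $t=s+\delta$.

In that case, we apply Lemma~\ref{est} on $J=[s,s+\delta]$. From $Y\ge V^p/2$ and H\"older's inequality we get $M_2(h)\ge cV^2$. Hence $W(g)\ge cV^2-CV$ almost everywhere, by \eqref{energy}. On the other hand $\bar N\le CV^r/\varepsilon$. As $\gamma\le1$, both $\bar N^{2/r}$ and $\bar N^{1/r}/\delta$ are at most $C\varepsilon^{-2}V^2$. Then \eqref{virial} gives
\[
cV^2\le C\mu_*^\vartheta\varepsilon^{-2}V^2+CV .
\]
This is false if $\mu_*$ is small and $V_*$ is large. Therefore $t<s+\delta$, and $Y(t)=(2V)^p$.
\end{proof}

The second proposition shows that the energy gap $\eta$, however small, starts the process.

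\begin{proposition}\label{ignite}
Let $V_1\ge1$ satisfy $V_1^p>M_p(h_*)$, and let $\delta_*\in(0,T]$. If $m_0$ is small enough, depending on $V_1,\delta_*,\eta$ and on the same data as $C$, there is $t_1\le\delta_*$ such that
\[
Y(t_1)=V_1^p,\qquad\cN_1(t_1)\le2\cN_*,\qquad\mu(t_1)\le\mu_*/2 .
\]
\end{proposition}

\begin{proof}
In this proof $C_1$ may also depend on $V_1$ and $\eta$. We choose first $\delta\le\min(1,\delta_*)$, and then $m_0<\mu_*/2$. Let $t_1$ be the largest time in $[0,\delta]$ such that, on $[0,t_1]$,
\[
Y\le V_1^p,\qquad\mu\le\mu_*/2,\qquad\Theta_1(0,\cdot)\le\log2 .
\]
On this interval $\cN_1\le2\cN_*$, so Lemma~\ref{est} applies with $V=1$. By \eqref{varpi}, \eqref{mass} and Gronwall's lemma, $\mu+\varpi\le Cm_0$. By \eqref{heat}, $\int_0^{t_1}N\le C_1$, and so $\Theta_1(0,t_1)\le C_1\delta^{\vartheta_0}$. For small $\delta$ and $m_0$, the last two constraints are strict at $t_1$. It is enough to exclude the case $t_1=\delta$.

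Suppose that $t_1=\delta$. We claim that, for small $\delta$ and $m_0$, and for all $t\in[0,\delta]$,
\begin{equation}\label{claim}
\tfrac12M_2(h(t))\ge\tfrac12M_2(h_*)-\eta/4,\qquad W(h(t))\le W(h_*)+\eta/8 .
\end{equation}
For the first inequality, fix a radial $\zeta\in C^\infty_c(\R^3)$ with $0\le\zeta\le|v|^2/2$ and $\int\zeta h_*\ge\frac12M_2(h_*)-\eta/8$. We test \eqref{eqh} with $\zeta$. The terms containing $E$ and $\kappa$ are bounded by $C_1$, thanks to \eqref{bounds}. The collision term is bounded by $C_1M_\gamma(f)\le C_1N^{\gamma/r}$. Therefore
\[
\int\zeta h(t)\ge\int\zeta h_*-C_1(m_0+\delta+\delta^{p/r}).
\]
For the second inequality, fix $t$ and let $\Phi=U[h(t)]+U[h(0)]$. This function is nonnegative and $C^1$, with $|\nabla\Phi|\le C$. We test \eqref{eqh} with $\Phi(x)$. The collision term vanishes and the term containing $\kappa$ has the right sign, so
\[
W(h(t))-W(h(0))=\frac12\int(\rho_{h(t)}-\rho_{h(0)})\Phi\le C\int_0^tM_1(h)\le C_1\delta .
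\]
Since $W(h(0))\le W(h_*)$, the claim \eqref{claim} is proved. We now fix $\delta$.

By \eqref{claim} and \eqref{energy}, $W(g)\ge\eta/2$ almost everywhere on $[0,\delta]$ if $m_0$ is small. But $\bar N\le C_1/\delta$, so \eqref{virial} gives $\eta/2\le C_1\delta^{-2}m_0^\vartheta$. This is false for small $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $V_n=2^{n-1}V_1$. We choose $V_1\ge V_*$ so large that $V_1^p>M_p(h_*)$ and
\[
\sum_{n\ge1}C_*V_n^{-\gamma/2}\le\frac{\mu_*}2,\qquad\sum_{n\ge1}\varepsilon V_n^{-\gamma}\le\frac\tau2 .
\]
Let $m_0$ be given by Proposition~\ref{ignite} with $\delta_*=\tau/2$, and suppose that a solution exists on $[0,\tau]$. At the time $t_1$, the hypotheses of Proposition~\ref{double} hold with $V=V_1$, because $\cN_{V_1}\le\cN_1$. Our choice of $V_1$ allows us to apply that proposition indefinitely. We obtain times $t_n\le\tau$ with $Y(t_n)=V_n^p\to\infty$. This is impossible, since $Y$ is continuous and $Y\le M_0(f)+M_2(f)\in L^\infty(0,\tau)$.
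\end{proof}

\section{Smooth data and bounded rates}\label{smooth}

The next proposition shows that Theorem~\ref{main} describes the breakdown of actual solutions. It also shows that both the unbounded rate and the singular force are needed.

\begin{proposition}\label{exist}
Assume $\mathbf{(A)}$.
\begin{enumerate}
\item Let $\gamma\in(0,1]$, and let $f_0\ge0$ be such that $\jp v^kf_0$ is bounded for every $k$. There are $T^*\in(0,\infty]$ and a function $f$ which, for every $T<T^*$, is a solution on $[0,T]$, conserves energy, and has $\jp v^kf$ bounded for every $k$. If $T^*<\infty$, then $\int_0^{T^*}\|E[f]\|_\infty\,dt=\infty$. If $|x|^{-\alpha}$ is replaced by a smooth even kernel, then $T^*=\infty$.
\item Let $\gamma=0$, or replace $|v-w|^\gamma$ by $\min(|v-w|,\Gamma)^\gamma$ with $\Gamma<\infty$. Then every bounded $f_0\ge0$ with $M_0(f_0)+M_2(f_0)<\infty$ has a solution on every interval $[0,T]$. Here Definition~\ref{sol} is read with $M_2$ in place of $M_{2+\gamma}$.
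\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. Let $\mathcal D$ be the set of nonnegative functions in $C^\infty_c(Z)$, with the energy distance
\[
d(f,\tilde f)=\int_Z\jp v^2|f-\tilde f|+W(|f-\tilde f|)^{1/2}.
\]

\begin{corollary}\label{generic}
Assume $\mathbf{(A)}$ and $\gamma\in(0,1]$. For every $\tau>0$ there is an open dense subset of $(\mathcal D,d)$ whose elements have no solution on $[0,\tau]$. For these data, the solution of Proposition~\ref{exist}(1) satisfies
\[
T^*\le\tau,\qquad\limsup_{t\uparrow T^*}\|\rho_f(t)\|_\infty=\infty .
\]
\end{corollary}

\begin{proof}
Let $h_*\in\mathcal D$ be nonzero, let $\eta>0$, and let $m_0$ be given by Theorem~\ref{main}. Take $x_0\in\Omega$ and a smooth compactly supported probability density $\varphi$ on $\R^6$. We set
\[
g_0(x,v)=\frac m{\ell^3P^3}\,\varphi\Big(\frac{x-x_0}\ell,\frac vP\Big).
\]
Then $M_2(g_0)$ is proportional to $mP^2$, and $W(g_0)$ to $m^2\ell^{-\alpha}$. We choose $P$ and $\ell$ such that $\frac12M_2(g_0)=\eta$ and $W(g_0)=3\eta$. Since $\ell\to0$ as $m\to0$, we have $g_0\in\mathcal D$ for small $m<m_0$. The function $f_0=h_*+g_0$ satisfies
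\[
\cE(f_0)\le\cE(h_*)-2\eta,\qquad d(f_0,h_*)\le m+2\eta+\sqrt{3\eta}.
\]
The energy is continuous for $d$, so \eqref{data} holds in a neighbourhood of $f_0$. As $\eta$ and $m$ are arbitrarily small, the first assertion follows. The second follows from Proposition~\ref{exist}(1) and \eqref{field}.
\end{proof}

\begin{remark}
Theorem~\ref{main} also constrains the solutions which are global. Suppose that such a solution conserves energy, and that $f(t_n)\to h_*$ in $L^1$ with $h_*$ as in the theorem. Then $\cE(h_*)\le\cE(f_0)$. Thus a core of vanishing mass cannot keep a fixed amount of binding energy for ever.
\end{remark}

\begin{remark}
The kinetic energy is at least $c4^n$ at the time $t_n$, for as long as the solution exists. We do not prove that it is the first quantity to diverge, since the solution might leave the class of Definition~\ref{sol} before the times $t_n$ accumulate.
\end{remark}

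\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{exist}]
\textbf{Step 1: a regularized equation.} We use the kernel $(\epsilon^2+|x|^2)^{-\alpha/2}$ and the rate $a(z)=\min(|z|,\Gamma)^\gamma$. In \eqref{gain}, the factor $c_\theta^{-\gamma}|z|^\gamma$ becomes $a(z/c_\theta)$, which is at most $c_\theta^{-\gamma}a(z)$.

Given $\tilde f$, we solve the linear equation $\Lambda u=Q(\tilde f,u)$, $u(0)=f_0$, with the field $E[\tilde f]$. Mass is conserved. We have $u\le e^{Ct}\|f_0\|_\infty$ with $C$ independent of $\epsilon$, and $M_2(u)'\le C_\epsilon(1+M_2(u)+M_2(\tilde f))$. Moreover $t\mapsto\int\varphi u$ is Lipschitz for each $\varphi\in C^1_c(Z)$. These bounds define a convex compact set of weakly continuous paths in $L^1(Z)$ which is invariant under $\tilde f\mapsto u$. The map is continuous, because $\beta$ and the kernel are continuous and the linear problem has a unique solution. The Schauder--Tychonoff theorem gives a solution on every $[0,T]$. Testing with $|v|^2/2$ and using the continuity equation shows that it conserves the regularized energy.

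\textbf{Step 2: bounded rates.} The classical estimate $W(f)\le CM_0^{7/6}\|f\|_\infty^{1/3}M_2^{1/2}$ bounds $M_2$ on $[0,T]$, uniformly in $\epsilon$. Along a subsequence, the solutions converge weakly in $L^1(Z)$, uniformly in time. The densities are bounded in $L^{5/3}$, so the fields converge strongly in $L^1$ and the potential energies converge. The collision term passes to the limit because it involves only the product $f(x,v)f(y,w)$. Lower semicontinuity of $M_2$ gives the energy inequality. This proves (2).

\textbf{Step 3: hard potentials.} Put $\mathfrak m_n=\int\jp v^nf$ and $\mathfrak s_k=\|\jp v^kf\|_\infty$. Let $n\ge4$ be even and $w'=v+w-v'$. Conservation of energy in a collision gives
\[
\jp{v'}^n+\jp{w'}^n-\jp v^n-\jp w^n\le C_n\big(\jp v^{n-2}\jp w^2+\jp v^2\jp w^{n-2}\big).
\]
Hence, uniformly in $\epsilon$ and $\Gamma$,
\begin{equation}\label{mom}
\mathfrak m_2'\le2\|E\|_\infty\mathfrak m_2,\qquad\mathfrak m_n'\le C_n(\|E\|_\infty+\mathfrak m_2)\,\mathfrak m_n .
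\end{equation}
For $k\ge5$ we have $\cL_w^*\jp v^{-k}\le C_k\jp w^{k+1}\jp v^{-k}$. Indeed, when $|v|\ge A\jp w$ with $A$ large, the left side is nonpositive because $c_\theta^{k-3-\gamma}<1$. Otherwise it is at most $C\jp w^\gamma$, and $1\le C\jp w^k\jp v^{-k}$. By comparison,
\begin{equation}\label{sup}
\mathfrak s_k(t)\le\mathfrak s_k(0)\exp\Big(C_k\int_0^t(\|E\|_\infty+\mathfrak m_{k+1})\Big).
\end{equation}
Since $\|E\|_\infty\le C\mathfrak s_5$, the inequalities for $\mathfrak m_2$, $\mathfrak m_6$ and $\mathfrak s_5$ close on a time interval which depends only on $\mathfrak m_6(0)$ and $\mathfrak s_5(0)$. All the other $\mathfrak m_n$ and $\mathfrak s_k$ are then bounded there. We let $\epsilon\to0$ and $\Gamma\to\infty$ as in Step~2. The limit conserves energy and satisfies \eqref{mom} and \eqref{sup}, by the same computations.

We restart this construction as long as possible, up to a time $T^*$. If $T^*<\infty$ and $\|E\|_\infty$ is integrable on $(0,T^*)$, then \eqref{mom} and \eqref{sup} keep $\mathfrak m_6$ and $\mathfrak s_5$ bounded. The solution can then be continued beyond $T^*$, a contradiction. For a smooth kernel, $\|E\|_\infty\le CM_0(f_0)$, so that $T^*=\infty$. This proves (1).
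\end{proof}

\end{document}
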